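# Traces et mesures invariantes pour les groupes de Lie exponentiels

Claude

*Autonomous unpublished manuscript*

**Résumé.** Pour tout groupe de Lie exponentiel, la méthode des orbites transforme les limites de caractères en limites de mesures de Liouville. On en déduit que les multiplicités de convergence dans le dual unitaire sont des nombres d'intersection d'orbites coadjointes.

## Traces and invariant measures for exponential Lie groups

**Abstract.** Let $G$ be an exponential Lie group and $U$ an invariant open subset of $\mathfrak g^*$. We prove that the orbit method gives a homeomorphism between the invariant Radon measures on $U$ and the densely finite lower semicontinuous traces on the corresponding ideal of $C^*(G)$. We deduce that the upper and lower multiplicities of a limit in $\widehat G$ are obtained by counting the intersections of the approaching orbits with a transversal. This extends to all exponential groups the theory of limits of characters known for nilpotent groups.

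## Introduction

Let $G$ be an exponential Lie group, so that $\exp:\mathfrak g\to G$ is a diffeomorphism. The orbit method attaches to each coadjoint orbit $\Omega$ an irreducible unitary representation $\pi_\Omega$, and gives a bijection $\mathfrak g^*/G\to\widehat G$. This bijection is a homeomorphism, as was shown by Brown [Br] for nilpotent groups and by Leptin and Ludwig [LL] in general.

The topology tells which representations are limits of a sequence $\pi_{\Omega_n}$. It does not tell how many times a limit is reached, or how fast the characters grow near it. The first question is made precise by the *upper and lower multiplicities* of Archbold and Spielberg [A, AS]. Both are instances of one problem: *are the limits of the characters $\operatorname{Tr}\pi_\Omega$, with arbitrary normalizations, given by the limits of the Liouville measures $\beta_\Omega$?*

For nilpotent groups one has Kirillov's character formula. Schiffmann [S] described the central distributions of positive type. Ludwig [L] obtained limit formulas for characters, with integer coefficients. Archbold, Kaniuth, Ludwig, Schlichting and Somerset [AKLSS] related these integers to multiplicities, and proved that the upper multiplicity of $\pi_\Omega$ is finite exactly when $\Omega$ has maximal dimension. Related results for transformation groups are in [AH].

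For exponential groups, the character formula contains a factor which depends on the orbit, and smooth functions need not act by trace class operators [B, Pn]. Continuous trace composition series are known [Cu], as are descriptions of $C^*(G)$ for particular families [LiL]. To our knowledge the problem above has remained open in this generality.

We answer it affirmatively for every exponential group. Both the character and the Liouville measure are written as integrals over the space of affine coisotropic subspaces $f+\mathfrak h^\perp$, and limits are taken on that space. A limit of polarizations need not be a polarization. The main step is therefore to extend the independence of polarization to invariant measures on all these subspaces.

Several of the ideas have known sources. Spaces of pairs (subgroup, representation) go back to Fell [Fe]. Integrating local traces against an invariant measure is Connes's construction [Co], and limits of such measures are used for limit multiplicities in [ABB]. Section 3 adapts the operator norm localization method of coarse geometry [CTWY].

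**Plan of the paper.** Section 1 recalls the results that we use. Section 2 introduces the space of affine coisotropic subspaces and a density on it which computes traces. Section 3 gives estimates which are uniform in the representation (Propositions 1 and 2). Section 4 contains the independence theorem (Theorem 1).

In Section 5 we prove that
$$\int\beta_\Omega\,d\mu(\Omega)\longmapsto\int\operatorname{Tr}\pi_\Omega\,d\mu(\Omega)$$
is a homeomorphism over every invariant open set (Theorem 2).

In Section 6 we compute the multiplicities (Theorem 3). This characterizes the Fell points of $\widehat G$, and extends the finiteness criterion of [AKLSS] to completely solvable groups (Corollary 1).

## 1. Reminders on orbits and traces

All measures are positive Borel measures. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

### 1.1 Orbits and monomial representations

We use the following classical facts [B]. The group $G$ is solvable, hence amenable, and it is of type I. No operator $\operatorname{ad}X$ has a nonzero purely imaginary eigenvalue. Connected Lie subgroups are closed and exponential. If $\mathfrak a$ is an ideal, the orbits of $G$ in $\mathfrak a^*$ are locally closed and the stabilizers are connected.

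On an orbit $\Omega$ of dimension $2d$, the measure $\beta_\Omega$ is $(2\pi)^{-d}$ times the symplectic volume.

**Definition 1.** Let $\mathcal X$ be the set of affine subspaces $\lambda=f+\mathfrak h^\perp$ of $\mathfrak g^*$, where $\mathfrak h$ is a subalgebra and $f([\mathfrak h,\mathfrak h])=0$. We put
$$H=\exp\mathfrak h,\qquad \chi_\lambda(\exp X)=e^{if(X)},\qquad \rho_\lambda=\operatorname{Ind}_H^G\chi_\lambda .$$

We write $\mathfrak h_\lambda$ for $\mathfrak h$ when necessary. This subalgebra is a *polarization* at $\ell\in\lambda$ if $H\ell$ is open in $\lambda$, or equivalently if $\dim G\ell=2\dim\lambda$. It satisfies *Pukanszky's condition* if $H\ell=\lambda$, and then $\rho_\lambda\simeq\pi_{G\ell}$. Vergne's construction gives such a polarization as a Borel function of $\ell$. Using a Borel cross-section of the orbits, we fix a Borel map $\Omega\mapsto\lambda(\Omega)\subset\Omega$ with this property.

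**Theorem (Leptin–Ludwig [LL]).** *The map $\Omega\mapsto\pi_\Omega$ is a homeomorphism from $\mathfrak g^*/G$ onto $\widehat G$.*

**Theorem (Fujiwara [Fu]; Vergne [V] for polarizations).** *Let $\kappa$ be the image in $\mathfrak g^*/G$ of a finite measure on $\lambda$ equivalent to Lebesgue measure. Then*
$$\rho_\lambda\simeq\int^\oplus n(\Omega)\,\pi_\Omega\,d\kappa(\Omega),$$
*where $n(\Omega)\in\mathbb N\cup\{\infty\}$ is the number of $H$-orbits in $\Omega\cap\lambda$.*

From now on $U$ is an invariant open subset of $\mathfrak g^*$, and $J=J_U$ is the closed ideal of $C^*(G)$ with spectrum $U/G$. Fujiwara's theorem gives
$$\rho_\lambda(J)=0\iff\lambda\cap U=\emptyset. \tag{1.1}$$

### 1.2 Traces

Let $T(J)$ be the cone of densely finite lower semicontinuous traces on $J$. They are finite on the Pedersen ideal $\operatorname{Ped}(J)$, the smallest dense hereditary ideal [Pg, 5.6]. We give $T(J)$ the topology of pointwise convergence on $\operatorname{Ped}(J)$.

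Since $J$ is separable and of type I, each element of $T(J)$ has the form
$$\tau_\mu=\int\operatorname{Tr}\pi_\Omega\,d\mu(\Omega)$$
for a unique measure $\mu$ on $U/G$ [D, 8.8].

Consider the dense subset
$$J_0=\{c\in J:\ ce=c\text{ for some }e\in J,\ 0\le e\le1\}.$$
For $c\in J_0$ we have $c^*c\in\operatorname{Ped}(J)$. Conversely, let $a\in\operatorname{Ped}(J)_+$. By the definition of this ideal and the Riesz decomposition [Pg, 1.4.10], $a$ is a finite sum $\sum c_jc_j^*$ with $c_j\in J_0$. Boundedness and convergence of traces can therefore be tested on the elements $c^*c$ with $c\in J_0$.

### 1.3 Disintegration of invariant measures

Let a Lie group $L$ act on standard Borel spaces $Z$ and $P$, with $P/L$ countably separated, and let $Z\to P$ be an equivariant Borel map. Let $M$ be a $\sigma$-finite invariant measure on $Z$, with disintegration $M=\int M_p\,d\kappa(p)$. For almost every $p$, and every $g$ in its stabilizer $L_p$,
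$$M_p(gB)=|\det\operatorname{Ad}_{\mathfrak l/\mathfrak l_p}g|^{-1}M_p(B). \tag{1.2}$$
This is standard. Disintegration over $P/L$ reduces it to $P=L/L_p$. In that case $Z=L\times_{L_p}Z_p$, and the factor in (1.2) compensates the Jacobian of $g$ on the base.

In particular, every invariant Radon measure on $U$ has the form
$$\beta_\mu=\int\beta_\Omega\,d\mu(\Omega)$$
for a unique $\mu$. We denote the cone of these measures, with the vague topology, by $\mathcal M(U)^G$.

## 2. The space of affine coisotropic subspaces

### 2.1 Normalizations

Fix a Euclidean norm on $\mathfrak g$. It induces norms on subspaces, quotients and duals, and normalizes left Haar measures. For an affine subspace $\lambda$ of dimension $d$ in a dual space, $\sigma_\lambda$ denotes $(2\pi)^{-d}$ times its Euclidean measure.

The set $\mathcal X$ is closed in the union of the affine Grassmannians, hence locally compact. A subspace $\lambda$ tends to infinity exactly when $\|f|_{\mathfrak h}\|$ does. The subset
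$$\mathcal X_U=\{\lambda\in\mathcal X:\lambda\cap U\ne\emptyset\}$$
is open and invariant. For $q\in C_c(U)$, the function $\lambda\mapsto\sigma_\lambda(q)$ belongs to $C_c(\mathcal X_U)$.

Let $o$ be the base point of $G/H$. For $y=go$, the subspace $y\lambda:=g\lambda$ is well defined. The infinitesimal action identifies $T_y(G/H)$ with $\mathfrak g/\mathfrak h_{y\lambda}$. This gives a Riemannian metric on $G/H$, whose volume we denote by $dy$.

We realize $\rho_\lambda$ on the sections of $G\times_H\chi_\lambda$ which are square integrable for $dy$, with the usual Jacobian factor. Replacing $\lambda$ by $y\lambda$ amounts to moving the base point to $y$. It changes neither the metric nor the representation.

The map $G\to G/H$ is a Riemannian submersion for the right invariant metric on $G$. If $C\subset G$ is compact, then
$$\sup_{\lambda\in\mathcal X}\operatorname{vol}(Co)<\infty. \tag{2.1}$$
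Indeed, the compact set $C\exp\{\|X\|\le1\}$ meets each fibre over $Co$ in a set whose volume is bounded below independently of $\mathfrak h$.

### 2.2 The density $D_x$

For $\psi\in C_c^\infty(G)$, the operator $\rho_\lambda(\psi)$ has a smooth kernel. Its value at $(o,o)$ is
$$w_\lambda(\psi)=\int_H\psi(h)\chi_\lambda(h)\,|\det\operatorname{Ad}_{\mathfrak g/\mathfrak h}h|^{-1/2}dh=\int_{\mathfrak h}\psi(\exp X)\,j_{\mathfrak h}(X)\,e^{if(X)}dX, \tag{2.2}$$
where
$$j_{\mathfrak h}(X)=e^{-\frac12\operatorname{tr}_{\mathfrak g/\mathfrak h}\operatorname{ad}X}\ \det{}_{\mathfrak h}\frac{1-e^{-\operatorname{ad}X}}{\operatorname{ad}X}.$$
The subalgebras form a compact set. Hence $\lambda\mapsto w_\lambda(\psi)$ belongs to $C_0(\mathcal X)$, by the Riemann–Lebesgue lemma.

For $\varphi\in C_c^\infty(G)$, define a vector $v_\lambda(\varphi)$ by
$$(\rho_\lambda(\varphi^*)\xi)(o)=\langle\xi,v_\lambda(\varphi)\rangle .$$
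These vectors form a dense subspace, and $\langle v_\lambda(\varphi),v_\lambda(\psi)\rangle=w_\lambda(\psi^*\varphi)$, the product being convolution.

**Definition 2.** For $x=c\varphi$, with $c\in C^*(G)$ and $\varphi\in C_c^\infty(G)$, put
$$D_x(\lambda)=\|\rho_\lambda(c)v_\lambda(\varphi)\|^2 .$$

**Lemma 1.** *For $a\in C^*(G)$, the functions $\lambda\mapsto\langle\rho_\lambda(a)v_\lambda(\varphi),v_\lambda(\psi)\rangle$ belong to $C_0(\mathcal X)$. If $c\in J$, then $D_x\in C_0(\mathcal X_U)$. For every Borel set $E\subset G/H$,*
$$\|\rho_\lambda(x)1_E\|_2^2=\int_ED_x(y\lambda)\,dy. \tag{2.3}$$

**Proof.** For $a\in C_c^\infty(G)$, the first function is $w_\lambda(\psi^*a\varphi)$. The norms of $v_\lambda(\varphi)$ and $v_\lambda(\psi)$ are bounded in $\lambda$, so the general case follows by uniform approximation. The second assertion follows from (1.1).

If $(\xi_j)$ is an orthonormal basis, then $D_x(\lambda)=\sum_j|(\rho_\lambda(x^*)\xi_j)(o)|^2$. Moving the base point gives
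$$D_x(y\lambda)=\sum_j|(\rho_\lambda(x^*)\xi_j)(y)|^2. \tag{2.4}$$
Integration over $E$ gives (2.3). ∎

### 2.3 Invariant measures and the case of polarizations

For a measure $m$ on $\mathcal X$, put
$$\sigma_m=\int\sigma_\lambda\,dm(\lambda),\qquad \widetilde m=\int\delta_\lambda\otimes\sigma_\lambda\,dm(\lambda).$$
Thus $\widetilde m$ is a measure on the pairs $(\lambda,\ell)$ with $\ell\in\lambda$. It determines $m$, and its second marginal is $\sigma_m$.

**Definition 3.** We call $m$ *invariant* if $\widetilde m$ is invariant under $G$.

Let $m_\lambda$ be the image of $dy$ under $y\mapsto y\lambda$. It depends in a Borel way on $\lambda$, by the coarea formula for $G\to G/H$. It is invariant, because $G\times_H\lambda$ is an affine bundle modelled on $T^*(G/H)$ and $dy\,d\sigma_{y\lambda}$ is its canonical measure.

**Lemma 2.** *Suppose that $\mathfrak h$ is a polarization at $\ell\in\lambda$, and put $O=H\ell$. The natural map $G\times_HO\to G\ell$ is a diffeomorphism which carries $dy\,d\sigma_{y\lambda}$ to $\beta_{G\ell}$.*

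**Proof.** The stabilizer of $\ell$ is connected and its Lie algebra lies in $\mathfrak h$. It is therefore contained in $H$, which gives the first assertion. The space $T_\ell O=\mathfrak h^\perp$ is Lagrangian in $T_\ell(G\ell)$, with quotient $\mathfrak g/\mathfrak h$. Up to sign, the symplectic form pairs these two spaces by their natural duality. This gives the second assertion. ∎

For a measure $\mu$ on $U/G$, the measure $m_\mu=\int m_{\lambda(\Omega)}\,d\mu(\Omega)$ is invariant and carried by $\mathcal X_U$. Lemmas 1 and 2 give
$$\beta_\mu=\sigma_{m_\mu},\qquad \tau_\mu(x^*x)=\int D_x\,dm_\mu. \tag{2.5}$$

### 2.4 Two rules of computation

If $\mathfrak r\supset\mathfrak h$ is a subalgebra, we write $\lambda|_{\mathfrak r}$ for the image of $\lambda$ in $\mathfrak r^*$. For $p\in\mathfrak r^*$, we write $p+\mathfrak r^\perp$ for the set of its extensions to $\mathfrak g$.

**Lemma 3.** *Let $\mathfrak h'\supset\mathfrak h$ satisfy $[\mathfrak h',\mathfrak h']\subset\mathfrak h\cap\ker f$, and put $P=\lambda|_{\mathfrak h'}$. Then*
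$$\sigma_\lambda=\int_P\sigma_{p+\mathfrak h'^\perp}\,d\sigma_P(p),\qquad D_x(\lambda)=\int_PD_x(p+\mathfrak h'^\perp)\,d\sigma_P(p).$$

**Proof.** The first formula is Fubini's theorem. Since $\mathfrak h$ acts trivially on $\mathfrak h'/\mathfrak h$, the functions $j_{\mathfrak h'}$ and $j_{\mathfrak h}$ agree on $\mathfrak h$. Fourier inversion in (2.2) gives
$$w_\lambda=\int_Pw_{p+\mathfrak h'^\perp}\,d\sigma_P(p).$$
The same relation follows for the positive definite functions
$$g\longmapsto\langle\rho_\lambda(g)v_\lambda(\varphi),v_\lambda(\varphi)\rangle=w_\lambda(\varphi^*\delta_g\varphi).$$
It therefore holds for the corresponding positive functionals on $C^*(G)$, which we evaluate at $c^*c$. ∎

For a connected subgroup $R\supset H$, let $m_\lambda^R$ be the image of the Riemannian measure of $R/H$ under $y\mapsto y\lambda$.

**Lemma 4.** *If $\operatorname{Ind}_H^R\chi_\lambda\simeq\bigoplus_k\operatorname{Ind}_{H_k}^R\chi_{\lambda_k}$, then*
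$$\int D_x\,dm_\lambda^R=\sum_k\int D_x\,dm_{\lambda_k}^R .$$

**Proof.** Let $\varpi$ be a unitary representation of $R$. Realize $\rho=\operatorname{Ind}_R^G\varpi$ over $G/R$ as in §2.1, choose an orthonormal basis $(\xi_j)$, and put
$$D_x(R,\varpi)=\sum_j\|(\rho(x^*)\xi_j)(o)\|^2 .$$
This is a squared Hilbert–Schmidt norm. It depends only on the class of $\varpi$ and is additive in direct sums.

Take $\varpi=\operatorname{Ind}_H^R\chi_\lambda$. The map $G/H\to G/R$ is a Riemannian submersion. Under induction in stages, evaluation at the base point of $G/R$ becomes restriction to the fibre $R/H$. By (2.4), $D_x(R,\varpi)=\int D_x\,dm_\lambda^R$. ∎

## 3. Localization

For $K\subset\mathcal X$ and $\lambda\in\mathcal X$, put
$$E_K=\{y\in G/H:\ y\lambda\notin K\}.$$

### 3.1 Localization of the norm

**Proposition 1.** *Let $b\in J$ and $\varepsilon>0$. There is a compact set $K\subset\mathcal X_U$ such that $\|\rho_\lambda(b)1_{E_K}\|\le\varepsilon$ for every $\lambda\in\mathcal X$.*

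**Proof.** Fix $\delta>0$.

**Cutting a vector into pieces.** Choose $a\in C_c(G)$ with $\|a-b^*b\|\le\delta$. By amenability there is a probability measure $s$ on $G$, with continuous density and compact support $S$, whose right translates satisfy
$$\|a\|_{L^1}\,\|sg^{-1}-s\|\le\delta\qquad(g\in\operatorname{supp}a).$$
For $y\in G/H$, write the image of $s$ under $g\mapsto gy$ as $\eta(y,z)^2dz$, with $\eta\ge0$. Then
$$0\le1-\int\eta(y,z)\eta(g^{-1}y,z)\,dz\le\|sg^{-1}-s\|. \tag{3.1}$$

Let $\xi$ be a unit vector and put $\xi_z=\eta(\cdot,z)\xi$. We have $\int\|\xi_z\|^2dz=1$. By (3.1),
$$\Big|\langle\rho_\lambda(a)\xi,\xi\rangle-\int\langle\rho_\lambda(a)\xi_z,\xi_z\rangle\,dz\Big|\le\delta .$$
Consequently
$$\|\rho_\lambda(b)\xi\|^2\le3\delta+\int\|\rho_\lambda(b)\xi_z\|^2dz. \tag{3.2}$$

**Estimate of one piece.** Put $C=S^{-1}S$, and let $V$ be the supremum in (2.1). Choose $\varphi\in C_c^\infty(G)$ with $\|b-b\varphi\|\le\delta$. By Lemma 1, the set
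$$K=C^{-1}\cdot\{D_{b\varphi}\ge\delta^2/V\}$$
is compact in $\mathcal X_U$. For $y\in E_K$, formula (2.3) gives $\|\rho_\lambda(b\varphi)1_{Cy}\|_2\le\delta$. Hence $\|\rho_\lambda(b)1_{Cy}\|\le2\delta$.

Suppose that $\xi$ vanishes outside $E_K$. The vector $\xi_z$ vanishes outside $E_K\cap S^{-1}z$. If this set contains a point $y$, it is contained in $Cy$. Thus $\|\rho_\lambda(b)\xi_z\|\le2\delta\|\xi_z\|$, and (3.2) gives
$$\|\rho_\lambda(b)\xi\|^2\le3\delta+4\delta^2 .$$
The set $K$ does not depend on $\lambda$, and $\delta$ is arbitrary. ∎

### 3.2 Estimates for traces

**Proposition 2.** *Let $c\in J_0$. The following statements hold with compact sets and constants independent of the measure $\mu$ on $U/G$.*

1. *There are a compact $K\subset\mathcal X_U$ and a constant $C$ such that $\tau_\mu(c^*c)\le C\,m_\mu(K)$.*
2. *For $x=c\varphi$ and $\varepsilon>0$, there is a compact $K\subset\mathcal X_U$ such that*
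$$\int_{\mathcal X\setminus K}D_x\,dm_\mu\le\varepsilon^2\,\tau_\mu(c^*c).$$
3. *For every compact $K\subset\mathcal X_U$, there are $c_1,\dots,c_r\in J_0$ and $q\in C_c(U)_+$ such that*
$$m_\mu(K)\le\sum_j\tau_\mu(c_j^*c_j),\qquad m_\mu(K)\le\beta_\mu(q).$$

**Proof.** Choose $e\in J$ with $ce=c$.

(1) Choose $\varphi$ with $\|e-e\varphi\|\le\frac14$, and apply Proposition 1 to $b=e\varphi$ with $\varepsilon=\frac14$. The operator
$$T=\rho_\lambda(e-e\varphi)+\rho_\lambda(e\varphi)1_{E_K}$$
has norm at most $\frac12$, and
$$\rho_\lambda(c)(1-T)=\rho_\lambda(c\varphi)(1-1_{E_K}).$$
By (2.3), $\|\rho_\lambda(c)\|_2^2\le4\int_KD_{c\varphi}\,dm_\lambda$. The function $D_{c\varphi}$ is bounded. We take $\lambda=\lambda(\Omega)$ and integrate against $\mu$.

(2) Apply Proposition 1 to $e\varphi$. Then
$$\|\rho_\lambda(x)1_{E_K}\|_2=\|\rho_\lambda(c)\rho_\lambda(e\varphi)1_{E_K}\|_2\le\varepsilon\|\rho_\lambda(c)\|_2,$$
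and we conclude in the same way.

(3) Let $\lambda\in K$. By (1.1), and the density of $J_0$ and of the vectors $v_\lambda(\varphi)$, some $D_{c'\varphi}$ with $c'\in J_0$ is positive at $\lambda$. By compactness and rescaling, a finite sum $\sum D_{c_j\varphi_j}$, with $\|\varphi_j\|\le1$, is at least $1$ on $K$. Likewise there is $q\in C_c(U)_+$ with $\sigma_\lambda(q)\ge1$ on $K$. Both inequalities follow from (2.5). ∎

## 4. Independence of the choice of subspaces

**Theorem 1.** *Let $m$ and $m'$ be invariant measures on $\mathcal X_U$. Suppose that $\sigma_m$ and $\sigma_{m'}$ have the same restriction to $U$, and that this restriction is $\sigma$-finite. Then, for every $x=c\varphi$ with $c\in J$,*
$$\int D_x\,dm=\int D_x\,dm'.$$

The proof occupies this section. We establish a relative statement by induction.

### 4.1 The relative statement

A *stage* is a triple $(\mathfrak l,\mathfrak k,f_0)$, where $\mathfrak l$ is a subalgebra of $\mathfrak g$, $\mathfrak k$ is an ideal of $\mathfrak l$, and $f_0\in\mathfrak k^*$ vanishes on $[\mathfrak l,\mathfrak k]$. A measure $m$ is *admissible* for this stage if:

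- it is carried by the $\lambda=f+\mathfrak h^\perp\in\mathcal X_U$ with $\mathfrak k\subset\mathfrak h\subset\mathfrak l$ and $f|_{\mathfrak k}=f_0$;
- the measure $\widetilde m^{\mathfrak l}=\int\delta_\lambda\otimes\sigma_{\lambda|_{\mathfrak l}}\,dm(\lambda)$ on $\mathcal X\times\mathfrak l^*$ is invariant under $L=\exp\mathfrak l$;
- the restriction of $\sigma_m$ to $U$ is $\sigma$-finite.

The last condition provides a Borel function $q$, positive on $U$ and zero elsewhere, with $\sigma_m(q)<\infty$. Since $\sigma_\lambda(q)>0$ on $\mathcal X_U$, the measure $m$ is itself $\sigma$-finite.

We prove, by induction on $\dim\mathfrak l/\mathfrak k$, that for admissible $m$ the integral $\int D_x\,dm$ depends only on $\sigma_m|_U$. Theorem 1 is the case of the stage $(\mathfrak g,0,0)$.

If $\mathfrak l=\mathfrak k$, at most one subspace $\lambda$ is allowed, and $\sigma_m|_U$ determines its mass. Assume from now on that $\mathfrak l\ne\mathfrak k$.

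**Lemma 5.** *There is an ideal $\mathfrak a\supsetneq\mathfrak k$ of $\mathfrak l$ with $[\mathfrak a,\mathfrak a]\subset\ker f_0$.*

**Proof.** Take for $\mathfrak a/\mathfrak k$ a minimal ideal of $\mathfrak l/\mathfrak k$. It is abelian, of dimension one or two. The alternating form $f_0([\cdot,\cdot])$ on $\mathfrak a/\mathfrak k$ is $\mathfrak l$-invariant. In dimension one it is zero. In dimension two, some element of $\mathfrak l$ acts with non-real eigenvalues. These are not purely imaginary, so its trace is nonzero, and invariance forces the form to vanish. ∎

### 4.2 Reduction to subalgebras containing $\mathfrak a$

**Lemma 6.** *An admissible measure can be replaced by an admissible measure carried by $\{\lambda:\mathfrak a\subset\mathfrak h_\lambda\}$, without changing $\sigma_m|_U$ or $\int D_x\,dm$.*

**Proof of the lemma.** We use $L$-equivariant Borel maps of the form $(\lambda,\ell)\mapsto(\lambda',\ell)$. Such maps preserve the invariance and the second marginal of $\widetilde m^{\mathfrak l}$. We must check that the image has the form $\widetilde m_1^{\mathfrak l}$, and that $\int D_x\,dm_1=\int D_x\,dm$. After each operation we discard the subspaces which miss $U$, since they contribute to neither quantity.

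**Step 1: subdivision.** Put
$$\mathfrak n_\lambda=\{Y\in\mathfrak a:\ [Y,\mathfrak h]\subset\mathfrak h\cap\ker f\},\qquad\mathfrak h'=\mathfrak h+\mathfrak n_\lambda .$$
Then $[\mathfrak h',\mathfrak h']\subset\mathfrak h\cap\ker f$. By Lemma 3, the map $(\lambda,\ell)\mapsto(\ell+\mathfrak h'^\perp,\ell)$ has the required properties. It fixes $\lambda$ if $\mathfrak n_\lambda\subset\mathfrak h$, and lowers its dimension otherwise. After finitely many repetitions we may assume that
$$\mathfrak n_\lambda=\mathfrak a\cap\mathfrak h\quad\text{for almost every }\lambda. \tag{4.1}$$

**Step 2: the orbits of $A=\exp\mathfrak a$.** Let $\ell\in\mathfrak l^*$ extend $f_0$, and put $p=\ell|_{\mathfrak a}$. Lemma 5 gives
$$\exp(Y)\ell=\ell-p\circ\operatorname{ad}Y\qquad(Y\in\mathfrak a). \tag{4.2}$$
Thus $\exp Y$ preserves $\lambda$ exactly when $Y\in\mathfrak n_\lambda$. Put $\mathfrak r=\mathfrak h+\mathfrak a$ and $R=AH$. By (4.1),
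$$A\lambda\simeq A/(A\cap H)=R/H .$$

The action (4.2) is algebraic, so the space of $A$-orbits of our subspaces is countably separated. Up to a scalar, the orbit $A\lambda$ carries only one measure $n$ for which $\widetilde n^{\mathfrak l}$ is $A$-invariant, since this condition prescribes its Radon–Nikodym cocycle. The measure $m_\lambda^R$ is one such, because $A$ acts trivially on $\mathfrak l/\mathfrak r$. By §1.3 we obtain
$$m=\int m_\lambda^R\,d\kappa(\lambda), \tag{4.3}$$
where $\kappa$ is a measure on a Borel cross-section and $R$ depends on $\lambda$.

**Step 3: $\mathfrak h$ is a polarization of $\mathfrak r$.** Take $q$ as in §4.1, and put $\bar q(\ell)=\sigma_{\ell+\mathfrak l^\perp}(q)$ for $\ell\in\mathfrak l^*$. Since $\sigma_m(q)<\infty$, for $\kappa$-almost every $\lambda$ we have
$$0<\int_{\mathfrak a/(\mathfrak a\cap\mathfrak h)}\int_{\lambda|_{\mathfrak l}}\bar q(\exp(Y)\ell)\,d\ell\,dY<\infty. \tag{4.4}$$
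Positivity holds because every translate of $\lambda$ meets $U$.

Slice $\lambda|_{\mathfrak l}$ according to $p=\ell|_{\mathfrak a}$, and put
$$\mathfrak a_p=\{Y\in\mathfrak a:\ p([Y,\mathfrak h])=0\}\supset\mathfrak a\cap\mathfrak h .$$
By (4.2), elements of $\mathfrak a_p$ translate the slice over $p$ along itself. If $\mathfrak a_p\ne\mathfrak a\cap\mathfrak h$, the contribution of this slice to (4.4), integrated in $Y$, is therefore $0$ or $\infty$. Hence $\mathfrak a_p=\mathfrak a\cap\mathfrak h$ for some $p$, and then for all $p$ outside a proper algebraic subset.

The tangent space of $Hp$ is the annihilator of $\mathfrak a_p$. For these $p$, the orbit $Hp$ is therefore open in the affine space of extensions of $f|_{\mathfrak a\cap\mathfrak h}$ to $\mathfrak a$. Restriction identifies $\lambda|_{\mathfrak r}$ with this affine space, equivariantly under $H$. So the open $H$-orbits $O$ have full measure in $\lambda|_{\mathfrak r}$.

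Every $H$-orbit in $RO\cap\lambda|_{\mathfrak r}$ is open, because $\dim RO=2\dim\lambda|_{\mathfrak r}$. Fujiwara's theorem for $R$ gives
$$\operatorname{Ind}_H^R\chi_\lambda\simeq\bigoplus_O\pi_{RO}. \tag{4.5}$$

**Step 4: change of polarization.** Define
$$\mathfrak h'(\lambda,\ell)=\{X\in\mathfrak h+\mathfrak a:\ \ell([X,\mathfrak a])=0\},\qquad\Theta(\lambda,\ell)=(\ell+\mathfrak h'^\perp,\ell).$$
The subalgebra $\mathfrak h'$ equals $(\mathfrak h'\cap\mathfrak h)+\mathfrak a$, so $\ell([\mathfrak h',\mathfrak h'])=0$. By (4.2), the $A$-orbit of $\ell|_{\mathfrak r}$ is the whole of $(\ell+\mathfrak h'^\perp)|_{\mathfrak r}$. Hence $\mathfrak h'$ is a polarization of $\mathfrak r$ satisfying Pukanszky's condition.

Choose $\ell_O\in O$, and let $\lambda_O$ be the subspace associated with $(\lambda,\ell_O)$. Apply Lemma 2 in $R$. The part of $(\widetilde{m_\lambda^R})^{\mathfrak r}$ belonging to $O$ is the image of $\beta_{RO}$ under $g\ell_O\mapsto(g\lambda,g\ell_O)$. Its image under $\Theta$ is therefore $(\widetilde{m_{\lambda_O}^R})^{\mathfrak r}$. The same holds with $\mathfrak l$ in place of $\mathfrak r$, since $\mathfrak h'$ depends on $\ell$ only through $\ell|_{\mathfrak r}$.

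By (4.3), $\Theta_*\widetilde m^{\mathfrak l}=\widetilde m_1^{\mathfrak l}$, where
$$m_1=\int\sum_Om_{\lambda_O}^R\,d\kappa(\lambda).$$
Formula (4.5) and Lemma 4 give $\int D_x\,dm_1=\int D_x\,dm$. Finally, every $\mathfrak h'$ contains $\mathfrak a$. ∎

### 4.3 End of the proof of the theorem

Let $m,m'$ be admissible, with $\sigma_m|_U=\sigma_{m'}|_U$. By Lemma 6 we may assume that $\mathfrak a\subset\mathfrak h_\lambda$ almost everywhere for both. Then $p=f|_{\mathfrak a}$ is an equivariant function of $\lambda$, and $\mathfrak h_\lambda$ is contained in the stabilizer $\mathfrak l_p$.

Disintegrate over $\mathfrak a^*$ with a common finite base measure:
$$m=\int m_p\,d\kappa(p),\qquad m'=\int m'_p\,d\kappa(p).$$
By uniqueness of the disintegration of $\sigma_m|_U$, the measures $\sigma_{m_p}|_U$ and $\sigma_{m'_p}|_U$ are equal and $\sigma$-finite for almost every $p$.

The orbits of $L$ in $\mathfrak a^*$ are locally closed, so (1.2) applies to $\widetilde m_p^{\mathfrak l}$. This measure is obtained from $\widetilde m_p^{\mathfrak l_p}$ by adding Lebesgue measure on the fibres $(\mathfrak l/\mathfrak l_p)^*$. An element $g\in L_p$ multiplies volumes in these fibres by exactly the factor in (1.2). Hence $\widetilde m_p^{\mathfrak l_p}$ is invariant under $L_p$, and the same argument applies to $m'_p$.

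Thus, for almost every $p$, both measures are admissible for the stage $(\mathfrak l_p,\mathfrak a,p)$. Since $\dim\mathfrak l_p/\mathfrak a<\dim\mathfrak l/\mathfrak k$, induction gives $\int D_x\,dm_p=\int D_x\,dm'_p$. We integrate over $p$. ∎

**Remark 1.** If $G$ is unimodular, the Dirac mass at $\lambda=\mathfrak g^*$ is invariant. Comparing it with $m_\mu$, where $\beta_\mu=\sigma_{\mathfrak g^*}$, we recover the Plancherel formula of [DR] for these groups.

## 5. Limits of characters

### 5.1 The homeomorphism

**Theorem 2.** *Let $G$ be an exponential Lie group and $U\subset\mathfrak g^*$ an invariant open set. The map $\beta_\mu\mapsto\tau_\mu$ is a homeomorphism of cones*
$$\mathcal M(U)^G\longrightarrow T(J_U).$$
*More precisely, let $(\mu_i)$ be any family of measures on $U/G$, and let $\omega$ be an ultrafilter on the index set. The following conditions are equivalent:*

1. *$\lim_\omega\beta_{\mu_i}(q)<\infty$ for every $q\in C_c(U)_+$;*
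2. *$\lim_\omega\tau_{\mu_i}(a)<\infty$ for every $a\in\operatorname{Ped}(J_U)_+$.*

*When they hold, these limits are $\beta_\mu(q)$ and $\tau_\mu(a)$ for one and the same measure $\mu$.*

**Proof.** Put $m_i=m_{\mu_i}$. By (2.5) and parts 1 and 3 of Proposition 2, each of the two conditions is equivalent to
$$\lim_\omega m_i(K)<\infty\quad\text{for every compact }K\subset\mathcal X_U .$$

Assume this. The $m_i$ converge vaguely along $\omega$ to a Radon measure $m$ on $\mathcal X_U$. The $\widetilde m_i$ then converge vaguely to $\widetilde m$, so $m$ is invariant. For $q\in C_c(U)_+$ we have
$$\lim_\omega\beta_{\mu_i}(q)=\sigma_m(q).$$
Thus $\sigma_m|_U$ is an invariant Radon measure, which we write as $\beta_\mu$.

Let $c\in J_0$ and $x=c\varphi$. The function $D_x$ is continuous, and part 2 of Proposition 2 controls its integral outside compact sets. Therefore
$$\lim_\omega\tau_{\mu_i}(x^*x)=\int D_x\,dm=\int D_x\,dm_\mu=\tau_\mu(x^*x). \tag{5.1}$$
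The middle equality is Theorem 1.

Write $c=ce$, and choose $\varphi$ with $\|e-e\varphi\|\le\varepsilon<1$. Then $x=c\,(1-(e-e\varphi))$. For every measure $\mu'$ this gives
$$(1-\varepsilon)^2\tau_{\mu'}(c^*c)\le\tau_{\mu'}(x^*x)\le(1+\varepsilon)^2\tau_{\mu'}(c^*c).$$
Letting $\varepsilon\to0$ in (5.1), we get $\lim_\omega\tau_{\mu_i}(c^*c)=\tau_\mu(c^*c)$. By §1.2, the traces converge on $\operatorname{Ped}(J)$.

For a constant family, the equivalence says that $\beta_\mu$ is Radon exactly when $\tau_\mu$ is densely finite. The trace $\tau_\mu$ is lower semicontinuous by Fatou's lemma. Our map is therefore a bijection, by §§1.2 and 1.3. It and its inverse preserve limits along ultrafilters, so it is a homeomorphism. ∎

### 5.2 Example: Boidol's group

Take the Lie algebra with brackets $[T,X]=X$, $[T,Y]=-Y$, $[X,Y]=Z$, and coordinates $(t,x,y,z)$ on its dual. For $z\ne0$ and $s\in\mathbb R$, the surface $t=s-xy/z$ is an orbit $\Omega_{z,s}$. Its Liouville measure is $dx\,dy/(2\pi|z|)$, so
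$$\beta_{\Omega_{z,s}}(q)=\int q\Big(t,x,\frac{z(s-t)}x,z\Big)\frac{dt\,dx}{2\pi|x|}.$$

As $z\to0$, the leading contribution comes from $|z|\ll|x|\ll1$. After division by $\log(1/|z|)$, the integral tends to $\frac1\pi\int q(t,0,0,0)\,dt$.

Let $\chi_t$ be the one-dimensional representation attached to $(t,0,0,0)$. Theorem 2 gives, for fixed $s$ and every $a\in\operatorname{Ped}(C^*(G))$,
$$\lim_{z\to0}\frac{\operatorname{Tr}\pi_{\Omega_{z,s}}(a)}{\log(1/|z|)}=\frac1\pi\int_{\mathbb R}\chi_t(a)\,dt .$$

## 6. Multiplicities

### 6.1 The intersection formula

Let $\pi=\pi_\Omega$, and fix a vector state $\phi$ of $\pi$. For a weak\* neighbourhood $N$ of $\phi$ and $\pi'\in\widehat G$, let $d(\pi',N)$ be the supremum of the sizes of the orthonormal families whose vector states in $\pi'$ all lie in $N$. The multiplicities of $\pi$ relative to a sequence $\pi_n=\pi_{\Omega_n}$ are [AS]
$$M_{\rm up}=\inf_N\limsup_nd(\pi_n,N),\qquad M_{\rm low}=\inf_N\liminf_nd(\pi_n,N).$$

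Fix $\ell\in\Omega$ and an affine subspace $S$ through $\ell$ complementary to $T_\ell\Omega$. Let $S_r$ be its open ball with centre $\ell$ and radius $r$.

**Theorem 3.** *For every exponential Lie group and every sequence of coadjoint orbits,*
$$M_{\rm up}=\lim_{r\to0}\limsup_n\#(\Omega_n\cap S_r),\qquad M_{\rm low}=\lim_{r\to0}\liminf_n\#(\Omega_n\cap S_r).$$

**Proof of the theorem.** For a free ultrafilter $\omega$ on $\mathbb N$, put
$$M_\omega=\inf_N\lim_\omega d(\pi_n,N),\qquad I_\omega=\inf_r\lim_\omega\#(\Omega_n\cap S_r).$$
Both infima can be taken along decreasing sequences of neighbourhoods. A diagonal argument shows that the upper quantities in the theorem are the suprema of $M_\omega$ and $I_\omega$ over $\omega$. The lower quantities are their infima. It suffices to prove $M_\omega=I_\omega$.

Call the sequence *bounded near $\Omega$* if the conditions of Theorem 2 hold along $\omega$, on some $U\supset\Omega$, for the restrictions of the Dirac masses at the $\Omega_n$. In that case let $\mu$ be the limit measure. The mass $\mu(\{\Omega\})$ is unchanged when $U$ is shrunk. We need two lemmas.

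**Lemma 7.** *If the sequence is bounded near $\Omega$, then $M_\omega=\mu(\{\Omega\})$. Otherwise $M_\omega=\infty$.*

**Proof of the lemma.** Take $U$ small enough that $\Omega$ is closed in $U$. Then $\pi(J)$ is the algebra of compact operators. Lift the rank one projection defining $\phi$ to $e\in J$ with $0\le e\le1$. Let $h$ be a strictly positive contraction in $J\cap\ker\pi$, and put
$$a=e^{1/2}(1-h)e^{1/2}.$$

A state with value $1$ at $a$ has value $1$ at $e$ and $0$ at $h$, so it equals $\phi$. By weak\* compactness, the sets $N_t=\{\psi:\psi(a)>t\}$, for $t<1$, form a neighbourhood base of $\phi$ among the states.

Let $r_n(t)$ be the rank of the spectral projection of $\pi_n(a)$ for $(t,1]$. Clearly $r_n(t)\le d(\pi_n,N_t)$. Conversely, suppose that $k$ orthonormal vectors have their states in $N_{1-\delta}$. The compression of $1-\pi_n(a)$ to their span has trace less than $k\delta$. Hence $r_n(t)\ge k$ whenever $k\delta<1-t$.

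Choose continuous functions $u_t:[0,1]\to[0,1]$ which vanish on $[0,t]$ and equal $1$ on $[(1+t)/2,1]$. The preceding inequalities give
$$M_\omega=\lim_{t\to1}\lim_\omega r_n(t)=\lim_{t\to1}\lim_\omega\operatorname{Tr}\pi_n(u_t(a)).$$

If the sequence is bounded on $U$, this is $\lim_{t\to1}\tau_\mu(u_t(a))$. The eigenvalue $1$ of $\pi'(a)$ occurs only for $\pi'=\pi$, and there it is simple. Dominated convergence gives $M_\omega=\mu(\{\Omega\})$.

Conversely, suppose $M_\omega<\infty$. Then some $u_t(a)$ has finite limit trace. The positive elements with finite limit trace span a hereditary ideal. This ideal contains the Pedersen ideal of the closed ideal generated by $u_t(a)$, whose spectrum contains $\pi$. So the sequence is bounded near $\Omega$. ∎

**Lemma 8.** *Suppose that points $\ell_n\in\Omega_n$ tend to $\ell$ along $\omega$, and that $\lim_\omega\dim\Omega_n>\dim\Omega$. Then the sequence is not bounded near $\Omega$.*

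**Proof of the lemma.** Choose $\lambda_n\ni\ell_n$ satisfying Pukanszky's condition. Along $\omega$ they tend to some $\lambda\in\mathcal X$, with $\ell\in\lambda$ and $\dim\lambda>\frac12\dim\Omega$. Lemma 1, applied to finite orthonormal families of vectors $v_\lambda(\varphi)$, gives
$$\operatorname{Tr}\rho_\lambda(a)\le\lim_\omega\operatorname{Tr}\pi_n(a)\qquad(a\ge0).$$

Suppose that the sequence is bounded on $U\supset\Omega$. Then $\rho_\lambda(J)$ consists of compact operators. By (1.1), applied to all invariant neighbourhoods of $\ell$, the representation $\pi$ is weakly contained in $\rho_\lambda$. Since $\pi(J)\ne0$, it is a direct summand of $\rho_\lambda$ of finite multiplicity.

By Fujiwara's theorem, $\Omega\cap\lambda$ has positive measure in $\lambda$ and is a finite union of $H$-orbits. These orbits are isotropic in $\Omega$, so their dimension is at most $\frac12\dim\Omega<\dim\lambda$. This is a contradiction. ∎

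*(End of the proof of the theorem.)* Let $B$ be a small ball in a complement of the stabilizer $\mathfrak g_\ell$. For small $r$, the map $(X,s)\mapsto\exp(X)s$ is a diffeomorphism from $B\times S_r$ onto a neighbourhood $W_r$ of $\ell$. In these coordinates an orbit $\Omega'$ becomes $B\times(\Omega'\cap S_r)$. If it is nonempty, $\Omega'\cap S_r$ is a manifold of dimension $\dim\Omega'-\dim\Omega$.

When the two dimensions are equal,
$$\beta_{\Omega'}|_{W_r}=\sum_{s\in\Omega'\cap S_r}k(X,s)\,dX\otimes\delta_s. \tag{6.1}$$
Here $k$ is the normalized absolute Pfaffian of the symplectic form in the directions of $B$. It is continuous in $(X,s)$ and, after shrinking, lies between two positive constants.

Suppose that $I_\omega<\infty$. For small $r$, the counting measures of $\Omega_n\cap S_r$ tend to $I_\omega\delta_\ell$. By (6.1) and invariance, the sequence is bounded on $GW_r$, and $\mu(\{\Omega\})=I_\omega$. Lemma 7 gives $M_\omega=I_\omega$.

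Suppose that $I_\omega=\infty$. If $\lim_\omega\dim\Omega_n=\dim\Omega$, then (6.1) shows that the sequence is not bounded near $\Omega$. Otherwise Lemma 8 gives the same conclusion. In both cases $M_\omega=\infty$, by Lemma 7. ∎

### 6.2 Fell points and the completely solvable case

The upper multiplicity $M_{\rm up}(\pi)$ of [A] is the supremum of the relative upper multiplicities over all sequences. It equals $1$ exactly when $\pi$ is a *Fell point*, that is, when some element of $C^*(G)$ acts as a rank one projection throughout a neighbourhood of $\pi$ [A].

**Corollary 1.** *For every exponential Lie group,*
$$M_{\rm up}(\pi_\Omega)=\lim_{r\to0}\ \sup_{\Omega'}\ \#(\Omega'\cap S_r).$$
*In particular:*

1. *$\pi_\Omega$ is a Fell point if and only if some $S_r$ meets every orbit at most once.*
2. *If $\Omega$ does not have maximal dimension, then $M_{\rm up}(\pi_\Omega)=\infty$.*
3. *If $G$ is completely solvable, then $M_{\rm up}$ is bounded on the orbits of maximal dimension.*

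**Proof.** The formula follows from Theorem 3 by a diagonal choice of the sequence, and it implies (1). The union of the orbits of maximal dimension is dense, so it meets every $W_r$ and hence every $S_r$. This gives (2).

For (3), use coordinates of the second kind on $G$. Since the operators $\operatorname{ad}X$ have real eigenvalues, the coadjoint action is definable in the real exponential field, which is o-minimal [W]. The intersections of orbits with affine balls thus form a definable family. The discrete members of such a family are finite, with uniformly bounded cardinality [vdD, Ch. 3]. If $\Omega$ has maximal dimension and $r$ is small, every $\Omega'\cap S_r$ is discrete. ∎

## References

[ABB] M. Abért, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault, I. Samet, *On the growth of $L^2$-invariants for sequences of lattices in Lie groups*, Ann. of Math. 185 (2017).

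[A] R. J. Archbold, *Upper and lower multiplicity for irreducible representations of $C^*$-algebras*, Proc. London Math. Soc. 69 (1994).

[AH] R. J. Archbold, A. an Huef, *Strength of convergence in the orbit space of a transformation group*, J. Funct. Anal. 235 (2006).

[AKLSS] R. J. Archbold, E. Kaniuth, J. Ludwig, G. Schlichting, D. W. B. Somerset, *Strength of convergence in duals of $C^*$-algebras and nilpotent Lie groups*, Adv. Math. 158 (2001).

[AS] R. J. Archbold, J. S. Spielberg, *Upper and lower multiplicity for irreducible representations of $C^*$-algebras II*, J. Operator Theory 36 (1996).

[B] P. Bernat et al., *Représentations des groupes de Lie résolubles*, Dunod, 1972.

[Br] I. D. Brown, *Dual topology of a nilpotent Lie group*, Ann. Sci. École Norm. Sup. 6 (1973).

[CTWY] X. Chen, R. Tessera, X. Wang, G. Yu, *Metric sparsification and operator norm localization*, Adv. Math. 218 (2008).

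[Co] A. Connes, *Sur la théorie non commutative de l'intégration*, in Lecture Notes in Math. 725, Springer, 1979.

[Cu] B. N. Currey, *A continuous trace composition sequence for $C^*(G)$ where $G$ is an exponential solvable Lie group*, Math. Nachr. 159 (1992).

[D] J. Dixmier, *$C^*$-algebras*, North-Holland, 1977.

[vdD] L. van den Dries, *Tame topology and o-minimal structures*, Cambridge University Press, 1998.

[DR] M. Duflo, M. Raïs, *Sur l'analyse harmonique sur les groupes de Lie résolubles*, Ann. Sci. École Norm. Sup. 9 (1976).

[Fe] J. M. G. Fell, *Weak containment and induced representations of groups II*, Trans. Amer. Math. Soc. 110 (1964).

[Fu] H. Fujiwara, *Représentations monomiales des groupes de Lie résolubles exponentiels*, in *The orbit method in representation theory*, Progr. Math. 82, Birkhäuser, 1990.

[LL] H. Leptin, J. Ludwig, *Unitary representation theory of exponential Lie groups*, de Gruyter, 1994.

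[LiL] Y.-F. Lin, J. Ludwig, *The $C^*$-algebras of $ax+b$-like groups*, J. Funct. Anal. 259 (2010).

[L] J. Ludwig, *On the behaviour of sequences in the dual of a nilpotent Lie group*, Math. Ann. 287 (1990).

[Pg] G. K. Pedersen, *$C^*$-algebras and their automorphism groups*, Academic Press, 1979.

[Pn] N. V. Pedersen, *On the characters of exponential solvable Lie groups*, Ann. Sci. École Norm. Sup. 17 (1984).

[S] G. Schiffmann, *Distributions centrales de type positif sur un groupe de Lie nilpotent*, Bull. Soc. Math. France 96 (1968).

[V] M. Vergne, *Étude de certaines représentations induites d'un groupe de Lie résoluble exponentiel*, Ann. Sci. École Norm. Sup. 3 (1970).

[W] A. J. Wilkie, *Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function*, J. Amer. Math. Soc. 9 (1996).
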